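\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\begin{center}{\large\bf Almost positive links have signature less than $-\frac{3}{14}b_1$}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\bf Abstract.}\\
{\it We prove that a nontrivial link with a diagram having at most one negative crossing satisfies $-\sigma>\frac{3}{14}b_1$, where $\sigma$ is the signature and $b_1$ is the least first Betti number of a Seifert surface. The best constant known before, even for positive links, was $\frac1{12}$. We also prove that a positive diagram with $c$ crossings and $s$ Seifert circles satisfies $-\sigma\geq(1-\frac2\pi)c-s+1$. For long positive braids on any fixed number of strands this raises the constant from $\frac14$ to $1-\frac2\pi=0.363\ldots$. Both inequalities extend to diagrams with any number of negative crossings. They strengthen results of Przytycki and Taniyama, of Baader, Dehornoy and Liechti, and of Ito and Stoimenow.}
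\end{quotation}

\section{Introduction}

L.~Rudolph \cite{R} proved that the signature $\sigma$ of a nontrivial positive braid link is negative; we use the convention in which the right-handed trefoil knot has signature $-2$. The same conclusion was reached for positive knots and links in \cite{CG,Tr,P}. J.~H.~Przytycki and K.~Taniyama \cite[Corollary 1.7]{PT} proved it for every nontrivial link having a diagram with at most one negative crossing.

Later work, beginning with that of A.~Stoimenow \cite{Sto}, compares $-\sigma(L)$ with $b_1(L)$, the least first Betti number of a (possibly disconnected) Seifert surface of $L$. For positive braid links P.~Feller proved $-\sigma\geq b_1/100$ and then $-\sigma\geq b_1/8$ \cite{F1,F2}. J.~E.~Greene and L.~Liechti \cite{GrL} obtained $-\sigma\geq b_1/4+1/2$ for the nontrivial ones. For positive links S.~Baader, P.~Dehornoy and Liechti \cite{BDL} proved $-\sigma\geq b_1/24$. The strongest estimate we know for positive and almost positive links is that of T.~Ito \cite[Theorem 1.12]{I} (see also Ito and Stoimenow \cite{IS}): a reduced diagram of a nontrivial link, with $s$ Seifert circles and $c$ crossings of which $m$ are negative, satisfies
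\begin{equation}\label{ito}
-\sigma\geq\tfrac1{12}(c-s+1)-\tfrac43m+\tfrac12 .
\end{equation}

We need a little notation to state our results. Links are oriented and diagrams lie on ${\mathbb S}^2$. We call a diagram {\it $m$-almost positive} if at most $m$ of its crossings are negative, and we apply the same term to the link. For $m=0$ and $m=1$ we say {\it positive} and {\it almost positive}. We write $c(D)$, $c_+(D)$ and $s(D)$ for the numbers of crossings, positive crossings and Seifert circles of a diagram $D$. We write $\beta(D)$ for the first Betti number of the surface given by Seifert's algorithm. Thus $\beta(D)\geq b_1(L)$, and $\beta(D)=c(D)-s(D)+1$ if $D$ is connected.

Section 2 deals with positive links. Its main result is:

\begin{Theorem}\label{T1}
Let $L$ be a positive link with $b_1(L)\geq2$. Then
$$-\sigma(L)\geq\tfrac3{14}\,(b_1(L)+6).$$
\end{Theorem}

In Section 3 we use a different method, which gives more when there are few Seifert circles.

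\begin{Theorem}\label{T2}
Let $D$ be a positive diagram of a link $L$. Then
$$-\sigma(L)\geq\beta(D)-\tfrac2\pi\,c(D).$$
\end{Theorem}

\begin{Corollary}\label{C3}
Let $\gamma$ be a positive braid of length $l$ on $n$ strands, with closure $L$. Then
$$-\sigma(L)\geq\left(1-\tfrac2\pi\right)b_1(L)-\tfrac2\pi(n-1).$$
The homogenized signature $\tilde\sigma(\gamma)=\lim_k\sigma(\widehat{\gamma^k})/k$ satisfies $-\tilde\sigma(\gamma)\geq(1-\frac2\pi)\,l$.
\end{Corollary}

The first inequality is stronger than that of Greene and Liechti whenever $b_1(L)\geq6n$; for shorter braids theirs can be better. The second improves their constant $\frac14$ for all positive braids.

In Section 4 we allow negative crossings. Part (a) of the next theorem improves each of the three terms of (\ref{ito}).

\begin{Theorem}\label{T4}
Let $D$ be an $m$-almost positive diagram of a link $L$.
\begin{enumerate}
\item[(a)] If $\beta(D)\geq m+2$, then $-\sigma(L)\geq\frac3{14}\beta(D)-\frac{17}{14}m+\frac97$.
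\item[(b)] In all cases $-\sigma(L)\geq(1-\frac2\pi)c_+(D)-s(D)+1-m$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T5}
Let $L$ be a nontrivial almost positive link. Then $-\sigma(L)>\frac3{14}b_1(L)$.
\end{Theorem}

Section 5 contains applications to the genus and to the topological four-genus.

We do not determine the optimal constants. Feller \cite{F1} conjectured the value $\frac12$ for positive braids, and the same value for positive links was suggested in \cite{BDL}. Recent computer calculations of W.~A.~Stanggassinger \cite{Sta} refute this. They give a positive braid whose closure has $-\sigma=32$ and $b_1=68$, and for which $-\tilde\sigma<0.46\,l$. Granting these calculations, the best constant in Theorem \ref{T5} lies between $\frac3{14}$ and $\frac8{17}$, and the best constant for the homogenized signature lies between $1-\frac2\pi$ and $0.46$.

Several ingredients come from earlier work. We compute the signature from the two Goeritz forms, as in \cite{BDL,GrL,I}. The removal of clasps in Lemma \ref{normal} is taken from \cite{BDL}. The ideas of treating alternate columns differently, and of pushing triangular faces to one side by braid relations, are due to Greene and Liechti \cite{GrL} in the case of braids. Lemma \ref{lyapunov} is a discrete vector-valued relative of Lyapunov's inequality for second order differential equations, and its proof uses an identity of G.~Boole \cite{Bo}.

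\section{Positive links}

\subsection{Preliminary terminology}

For a real quadratic form $Q$, let $n_+(Q)$, $n_-(Q)$ and $n_0(Q)$ be the numbers of positive, negative and zero eigenvalues. Put $\alpha(Q)=n_+(Q)+n_0(Q)$. This is the largest dimension of a subspace on which $Q\geq0$.

The {\it nullity} $\eta(L)$ is the first Betti number of the double branched cover of $L$. We use two standard facts from \cite{M}. The signature is additive under split union. An oriented band surgery, such as the smoothing of a crossing, changes it by at most $1$.

Let $D$ be a connected positive diagram of $L$ with $c\geq1$ crossings and $s$ Seifert circles. It has $c+2$ faces, which we color black and white as a checkerboard. View a crossing with both strands pointing upward, and let $N,S,E,W$ be the faces above it, below it, to its right and to its left. We join $N$ to $S$ by a {\it vertical edge} and $E$ to $W$ by a {\it horizontal edge}. Doing this at every crossing gives a graph on the set of faces, whose two components are the black and the white Tait graph. On real functions $x$ on the set of faces we consider the form
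$$G(x)=G_D(x)=\sum_{\text{crossings}}\bigl((x_N-x_S)^2-(x_E-x_W)^2\bigr).$$

Let $d(v)$ be the number of horizontal edges at a face $v$, so that $\sum_vd(v)=2c$. The vertical degree of $v$ is even, since the direction of $D$ along $\partial v$ reverses exactly at the corners of types $N$ and $S$. A face of vertical degree $0$ is {\it cyclic}. A cyclic face with $d=2$ is a {\it clasp}. Its two crossings give two parallel vertical edges, which we call a {\it clasp pair}.

The Seifert circles cut ${\mathbb S}^2$ into $s+1$ {\it regions}. These are the vertices of a tree whose edges are the circles. The faces and crossings in a region $R$ form one component $\Gamma_R$ of the graph of vertical edges. The complementary disks of the plane graph $\Gamma_R$ correspond to the boundary circles of $R$. A crossing joins two different circles, so the leaves of the tree are exactly the cyclic faces.

The Alexander numbering $h$ of the faces is constant on each region and changes by $2$ along each horizontal edge. The {\it class} of a face is $\lfloor h/2\rfloor$ modulo $2$. Vertical edges join faces of the same class, and horizontal edges join faces of different classes.

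A {\it triangle} is a face $v$ of vertical degree $2$ with $d(v)=1$. Suppose $D$ has no nugatory crossing, that is, no vertical loop. Then near a triangle $v$ the diagram is one side of the relation $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$ between braid generators. We call the application of this relation the {\it triangle move} at $v$. Comparing the two words shows the following.
\begin{enumerate}
\item[(i)] The link, the number of crossings and the tree of regions are unchanged.
\item[(ii)] Let $R$ be the region of $v$, and let $R'$ be the region containing the crossing that gives the horizontal edge at $v$. Then $R$ loses one crossing, $R'$ gains one, and $v$ is replaced by a triangle in $R'$.
\item[(iii)] All other faces keep their vertical degree. Counting with multiplicity, $d$ increases by $1$ at the three faces joined to $v$ by an edge, and decreases by $1$ at the three faces sharing a side with $v$.
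\end{enumerate}

A region is {\it thin} if each of its faces has vertical degree $2$ and $d\leq1$. The diagram is {\it special} if all vertical edges have the same color. If $D$ is not special, then each color has both vertical and horizontal edges. A diagram with a triangle is not special.

\begin{Lemma}\label{GL}
We have $-\sigma(L)=n_+(G)+\eta(L)$ and $\alpha(G)=-\sigma(L)+\eta(L)+2$.
\end{Lemma}

\begin{proof}
The form $G$ is the orthogonal sum of a black and a white form, each with the constant functions in its kernel. Modulo constants these are, up to sign, the two Goeritz forms of $D$. Each presents the first homology of the double branched cover, so $n_0(G)=2\eta+2$ and $n_+(G)+n_-(G)=c-2\eta$. The sum of the Gordon--Litherland formulas \cite{GoL} for the two checkerboard surfaces is
$$-2\sigma(L)=c+n_+(G)-n_-(G);$$
see \cite[Section 2.3]{GrL}. Both equalities follow.
\end{proof}

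The next lemma will let us assume that $\eta=0$. To {\it double} a crossing is to replace $\tau_1$ by $\tau_1^2$ there. This keeps $s$ and raises $c$ and $\beta$ by $1$.

\begin{Lemma}\label{double}
If $\eta(L)>0$, then doubling a suitable crossing of $D$ gives a link $L'$ with $\eta(L')=\eta(L)-1$ and $-\sigma(L')\leq-\sigma(L)$.
\end{Lemma}

\begin{proof}
The kernel of the black form contains a nonconstant function. It takes different values at the ends of some black edge. Double the corresponding crossing. After completing the square in the variable of the new face, the new form $G'$ is the orthogonal sum of a positive form of rank one and
$$G-\tfrac12(x_N-x_S)^2-(x_E-x_W)^2 .$$
Hence $n_+(G')\leq n_+(G)+1$. From the black form we have subtracted the square of a linear form that does not vanish on its kernel. This lowers its nullity by exactly $1$, so $\eta(L')=\eta(L)-1$. Now apply Lemma \ref{GL}.
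\end{proof}

\subsection{Fundamental technique}

We look for a large set of faces on which $G$ is positive semidefinite. It is convenient to do this for abstract graphs first.

A {\it network} consists of the following data:
\begin{itemize}
\item a finite set $U$ of vertices, divided into two classes $U^0$ and $U^1$;
\item a {\it label} $d_v\in\{0,1,2\}$ for each $v\in U$;
\item vertical edges, each joining two distinct vertices of the same class, or joining a vertex to an extra point $*$, the {\it ground};
\item horizontal edges, each joining $U^0$ to $U^1$, with at most $d_v$ of them at $v$.
\end{itemize}
Parallel edges are allowed. With $x_*=0$, the {\it form} of the network is
$$Q(x)=\sum_{uv\ \text{vertical}}(x_u-x_v)^2-\sum_{v\in U}d_vx_v^2+2\sum_{uv\ \text{horizontal}}x_ux_v .$$
A set $X\subset U$ is {\it good} if $Q\geq0$ on the space $\R^X$ of functions supported on $X$. Let $N_i$ be the number of vertices of label $i$. The {\it weight} of the network is
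$$w=\sum_{v\in U}(3-d_v)=3N_0+2N_1+N_2 .$$
The network is {\it admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] Every vertex has vertical degree at least $2$.
\item[(A2)] The vertical edges at a vertex of label $1$ do not all lead to one and the same vertex of $U$.
\item[(A3)] The vertical edges inside $U$ form a forest once parallel edges are identified.
\end{enumerate}
We use the following observation several times.
\begin{enumerate}
\item[($\dagger$)] Let $X$ lie in one class and contain no vertex of label $2$. If each vertex of label $1$ in $X$ has a vertical edge leaving $X$, then $X$ is good.
\end{enumerate}
Indeed, on $\R^X$ such an edge at $v$ contributes $x_v^2$, which cancels the term $-d_vx_v^2$.

A {\it base} of $U^j$ is a good subset $B\subset U^j$ containing all vertices of $U^j$ of label $0$ and none of label $2$. For any $X\subset U$, let $p(X)$ be the number of vertices of label $1$ in $X$.

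\begin{Lemma}\label{forest}
In an admissible network, let $K\subset U^j$ consist of vertices of label $2$. Then there are a good set $A\subset U^j-K$ and a base $B$ of $U^j$ with
$$2|A|+|K|+p(B)\geq|U^j|+p(U^j).$$
\end{Lemma}

\begin{proof}
Put $V=U^j-K$, and choose a root in each tree of the forest induced on $V$. If $V$ is not good, choose a vertex $v_1$ such that the set $Y_1$ formed by $v_1$ and its descendants is not good, with $Y_1$ minimal. Then $Y_1-v_1$ is good. Remove $Y_1$ and repeat until the remainder is good. We obtain disjoint connected sets $Y_1,\ldots,Y_r$, none of them good, with top vertices $v_1,\ldots,v_r$. The sets $Y_i-v_i$ and the remainder are good, and no edge joins two of them. So $A=V-\{v_1,\ldots,v_r\}$ is good.

Let $Y$ be one of the $Y_i$. By (A1) a single vertex is good, so $|Y|\geq2$. We select some vertices of label $1$ in $Y$ as follows.

\smallskip
\noindent Case 1. At least two vertices of $Y$ have label different from $1$. We select nothing.

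\noindent Case 2. Exactly one vertex $u$ of $Y$ has label different from $1$. If $d_u=2$, we select one neighbor of $u$ in $Y$. If $d_u=0$, then two vertices of label $1$ in $Y$ are adjacent; otherwise $Y$ is a star with center $u$, which is good by (A2) and ($\dagger$). We select one of these two vertices.

\noindent Case 3. All vertices of $Y$ have label $1$. Then $|Y|\geq3$ by (A2) and ($\dagger$). We select two leaves of the tree $Y$.
\smallskip

In every case at most $|Y|-2$ vertices of label $1$ in $Y$ are unselected. Moreover, each selected vertex has an unselected neighbor of nonzero label. Let $B$ consist of the selected vertices and all vertices of label $0$ in $U^j$. By ($\dagger$) it is a base, and
$$p(U^j)-p(B)\leq\sum_i(|Y_i|-2)+\Bigl|V-\bigcup_iY_i\Bigr|=|V|-2r=2|A|-|V| .$$
Since $|V|=|U^j|-|K|$, this is the required inequality.
\end{proof}

Let $e$ be the number of horizontal edges with both ends of label $1$. These edges are disjoint, so $2e\leq N_1$.

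\begin{Lemma}\label{first}
An admissible network has a good set $X$ which spans no horizontal edge and satisfies $4|X|\geq3N_0+2N_1+N_2-e$.
\end{Lemma}

\begin{proof}
Raise to $2$ the label of one end of each of the $e$ edges. The network remains admissible, its form can only decrease, and its weight drops by $e$. So we may assume $e=0$.

For $j=0,1$ let $B_j$ be a base of $U^j$ with $p_j=p(B_j)$ maximal. Let $K_j\subset U^j$ be the set of horizontal neighbors of $B_{1-j}$. Then $|K_j|\leq p_{1-j}$, and all vertices of $K_j$ have label $2$ because $e=0$. By Lemma \ref{forest} and the maximality of $p_j$, there is a good set $A_j\subset U^j-K_j$ with
$$2|A_j|\geq|U^j|+p(U^j)-p_0-p_1 .$$
No edge joins $A_j$ to $B_{1-j}$. So $X_j=A_j\cup B_{1-j}$ is good and spans no horizontal edge. Since $|B_0|+|B_1|=N_0+p_0+p_1$, we get
$$2|X_0|+2|X_1|\geq|U|+N_1+2N_0=w .$$
Take the larger of $X_0$ and $X_1$.
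\end{proof}

If $e=0$, this gives a good set of size at least $w/4$. The next choice does better when $e$ is large.

\begin{Lemma}\label{second}
An admissible network has a good set $X$ which spans no vertical edge and satisfies $4|X|\geq2N_0+\frac32N_1+N_2+e$.
\end{Lemma}

\begin{proof}
By (A3), each class splits into two parts that span no vertical edge. Choose uniformly and independently a part $I^0$ of $U^0$, a part $I^1$ of $U^1$, and an index $j\in\{0,1\}$. Delete from $I^j$ all vertices of label $2$, and all vertices of label $1$ having a horizontal neighbor of label $2$ in $I^{1-j}$. Let $X$ be what remains of $I^0\cup I^1$.

Every horizontal edge inside $X$ has both ends of label $1$. By (A1), on $\R^X$ we have
$$Q(x)\geq\sum_{v\in X}(2-d_v)x_v^2+2\sum_{uv}x_ux_v\geq\sum_{uv}(x_u+x_v)^2,$$
where $uv$ runs over these edges. So $X$ is good.

A vertex of label $0$ lies in $X$ with probability $\frac12$, and a vertex of label $2$ with probability $\frac14$. For label $1$ the probability is at least $\frac38$, and it is $\frac12$ for the $2e$ ends of the edges counted by $e$. So the expected value of $4|X|$ is at least $2N_0+\frac32N_1+N_2+e$.
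\end{proof}

\begin{Corollary}\label{mix}
An admissible network of weight $w$ has a good set $X$ with $|X|\geq\frac3{14}w$ which either spans no horizontal edge or spans no vertical edge.
\end{Corollary}

\begin{proof}
Let $X$ be the larger of the two sets above. Add four times the inequality of Lemma \ref{first} to three times that of Lemma \ref{second}. Since $2e\leq N_1$,
$$28|X|\geq18N_0+\tfrac{25}2N_1+7N_2-e\geq18N_0+12N_1+6N_2=6w .\qedhere$$
\end{proof}

\subsection{The main result on positive links}

Call a connected positive diagram $D$ {\it minimal} if no connected positive diagram $D'$ with fewer crossings has $\beta(D')=\beta(D)$ and $\alpha(G_{D'})\leq\alpha(G_D)$. By Lemma \ref{GL}, $\alpha(G_D)$ depends only on the link. Hence triangle moves preserve minimality.

\begin{Lemma}\label{normal}
Let $D$ be a minimal diagram with $\beta(D)\geq2$. Then:
\begin{enumerate}
\item[(1)] $D$ has no nugatory crossing.
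\item[(2)] Deleting a clasp pair disconnects the graph $\Gamma_R$ that contains it.
\item[(3)] The two vertical edges at a triangle do not form a clasp pair.
\end{enumerate}
If $D$ is not special, then after triangle moves we also have:
\begin{enumerate}
\item[(4)] There is at most one thin region. If there is one, it has at least four faces, and some cyclic face has $d\geq4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Untwisting a nugatory crossing gives a positive diagram of the same link with one crossing and one Seifert circle fewer.

(2) Let $z$ be a clasp with horizontal neighbors $y,y'$. Let its clasp pair join $u$ to $v$ in $\Gamma_R$, and suppose that deleting the pair leaves $\Gamma_R$ connected. By planarity, the two crossings then join $\partial z$ to two different boundary circles of $R$. So $y$ and $y'$ lie in different regions.

Change one of the two crossings and cancel both by a second Reidemeister move. The three distinct faces $y,z,y'$ merge into a disk, so the new positive diagram $D'$ is connected. It has two crossings and two regions fewer, so $\beta(D')=\beta(D)$. Its form is the restriction of $G-2(x_u-x_v)^2$ to the subspace $x_y=x_z=x_{y'}$. Thus $\alpha(G_{D'})\leq\alpha(G)$, contrary to minimality.

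(3) Otherwise the clasp shares a side with the triangle. The triangle move turns it into a face with one corner, contrary to (1).

(4) Fix a cyclic face $F$. Among the diagrams obtainable by triangle moves, choose one that minimizes the sum, over all crossings, of the distance in the tree of regions from $F$ to the region of the crossing. By property (ii) of the move, no triangle of a region $R$ then gets its horizontal edge from a crossing of the next region $R'$ on the path from $R$ to $F$.

If $R'\neq F$, then $R'$ is not a leaf, so it has a crossing on the circle between $R$ and $R'$. This crossing gives a horizontal edge at a face of $R$. That face is not a triangle, so $R$ is not thin. Hence only the region $R_0$ adjacent to $F$ can be thin.

Suppose it is. Then $\Gamma_{R_0}$ is a cycle of length $\ell=d(F)\geq2$, and $R_0$ is an annulus between $F$ and one other region $R_1$. Some face of $R_0$ is a triangle, since otherwise $R_1$ is a cyclic face and $D$ is special. By (3), $\ell\neq2$. If $\ell\geq4$, then (4) holds.

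Let $\ell=3$, and perform the move at a triangle $v$ of $R_0$. We claim that no thin region remains. The face $F$ becomes a clasp, and $d$ increases by $1$ at the other two faces of $R_0$. By (3) both now have $d=2$, so $R_0$ is no longer thin. It also follows that before the move all three faces of $R_0$ were triangles. So on the circle between $R_0$ and $R_1$, the crossings of these two regions alternated.

Let $y$ be the face of $R_1$ at the one crossing of $R_0$ that is not a corner of $v$. It was not a triangle. If its vertical degree exceeds $2$, then $R_1$ is still not thin. If its vertical degree is $2$, then $d(y)\geq2$, and $y$ meets this circle only along one arc between consecutive crossings of $R_1$. By the alternation it shared no side with $v$, so $d(y)$ has not decreased, and again $R_1$ is not thin. In the regions other than $F$, $R_0$ and $R_1$ no value of $d$ decreases. This proves the claim.
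\end{proof}

\begin{Lemma}\label{network}
Let $D$ be a nonspecial connected positive diagram with $\beta=\beta(D)\geq2$ that satisfies (1)--(4). Then there is an admissible network on a set $U$ of faces, with weight $w\geq\beta+6$ and with $Q\leq G$ on $\R^U$. If $U$ contains all faces of one color, then these faces span both a vertical and a horizontal edge of the network.
\end{Lemma}

\begin{proof}
Let $f$ be the number of cyclic faces and $k$ the number of clasps. There are $n=c+2-f$ noncyclic faces. They form $r=s+1-f$ regions, and $n-r=\beta$.

By (2), no further vertical edge is parallel to a clasp pair. Different clasps give different pairs, since otherwise $D$ is the Hopf diagram and $\beta=1$. In the graph of vertical edges, replace each clasp pair by a single edge. The first Betti number of the result is
$$z=(c-k)-n+r=r+f-k-2 .$$
Write $z=z_1+z_2$. Here $z_1$ is the first Betti number of the underlying simple graph, and $z_2=\sum(\mu-1)$, summed over the maximal families of $\mu$ parallel vertical edges other than clasp pairs.

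Put $\epsilon=1$ if there is a thin region and $\epsilon=0$ otherwise. Cyclic faces have $d\geq2$ by (1). So (4) gives $\sum_{\rm cyclic}(d-2)\geq f-k+\epsilon$. Using $\sum_vd(v)=2c$, we obtain
\begin{equation}\label{count}
\sum_{\rm noncyclic}(3-d)=n+4+\sum_{\rm cyclic}(d-2)\geq\beta+6+z+\epsilon .
\end{equation}

Start with the network whose vertices are the noncyclic faces with $d\leq2$, with labels $d_v=d(v)$. Vertical edges from these to other faces are redirected to the ground, and horizontal edges to other faces are forgotten. The form of this network is the restriction of $G$. It satisfies (A1), and its weight is at least the left side of (\ref{count}). We make it admissible by steps that restrict or decrease the form, at a total loss in weight of at most $z+\epsilon$.

\smallskip
\noindent Step 1. Raise to $2$ the label of every vertex that violates (A2). The vertical edges at such a vertex form a family of even multiplicity $\mu$, which is not a clasp pair by (3). If both ends of the family are raised, they form a whole region; then $\mu\geq4$, since otherwise this would be a thin region with two faces. So the loss at each family is at most its contribution $\mu-1$ to $z_2$.

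\smallskip
\noindent Step 2. As long as the vertical edges inside $U$ contain a cycle $Z$ of length at least $3$, apply the first available operation in this list.
\begin{enumerate}
\item[(a)] If a vertex of $Z$ has label $2$, remove it from $U$. Redirect its vertical edges to the ground and forget its horizontal edges.
\item[(b)] If a vertex $v$ of $Z$ has a vertical edge leading to neither of its two neighbors on $Z$, let $y$ be one of these neighbors. Delete all edges $vy$, join $y$ to the ground, and raise $d_y$ by $1$.
\item[(c)] Take neighbors $v,y$ on $Z$. Delete all edges $vy$, join both vertices to the ground, and raise both labels by $1$.
\end{enumerate}
Operation (a) restricts the form, while (b) and (c) subtract a positive multiple of $(x_v-x_y)^2$. All three preserve (A1) and (A2). Each lowers the first Betti number of the simple vertical graph on $U$, so there are at most $z_1$ operations. The loss in weight is $1$ in (a) and (b), and $2$ in (c).

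It remains to account for the second unit in (c). There $Z$ spans a component of the vertical graph on $U$ that has no edge to the ground. Every component that is a proper part of a region, or that has been changed in Step 2, does have such an edge. So $Z$ is the underlying simple graph of a whole region $R$, and all faces of $R$ have $d\leq1$. If $\Gamma_R$ has no parallel edges, then $R$ is thin and $\epsilon$ covers the unit. Otherwise $\Gamma_R$ has a family with $\mu\geq2$. By (2) this is not a clasp pair, and it was not used in Step 1, so its contribution to $z_2$ covers the unit.

\smallskip
The final network is admissible, and $w\geq\beta+6$. Suppose $U$ contains all faces of one color. Then all horizontal edges of that color survive, and there is at least one because $D$ is not special. Each region of that color has at least two faces by (1), and it stays connected under (b) and (c). So a vertical edge survives too.
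\end{proof}

\begin{Theorem}\label{positive}
Let $D$ be a positive diagram of a link $L$ with $\beta(D)\geq2$. Then $-\sigma(L)\geq\frac3{14}(\beta(D)+6)$.
\end{Theorem}

\begin{proof}
First let $D$ be connected. By Lemma \ref{double} we may assume $\eta(L)=0$. By Lemma \ref{GL} it then suffices to prove
\begin{equation}\label{goal}
\alpha(G)\geq\tfrac3{14}(\beta+6)+2 .
\end{equation}
We prove (\ref{goal}) for every connected positive diagram with $\beta\geq2$, whatever its nullity. We may assume that $D$ is minimal.

Suppose $D$ is special, with all vertical edges black. Then the black faces form one region, so there are $s$ white faces and $\beta+1$ black faces. The form $G$ is nonnegative on the functions that are constant on the white faces. Thus $\alpha(G)\geq\beta+2$, which gives (\ref{goal}) because $\beta\geq2$.

Suppose $D$ is not special. By Lemma \ref{normal}, Lemma \ref{network} and Corollary \ref{mix}, after triangle moves there is a set $X$ of at least $\frac3{14}(\beta+6)$ faces with $G\geq0$ on $\R^X$. In the network $X$ does not span edges of both kinds, so it omits a face of each color. The characteristic functions of the two colors lie in the kernel of $G$. Together with $\R^X$ they span a space of dimension $|X|+2$ on which $G\geq0$. This proves (\ref{goal}).

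For disconnected $D$, both $\sigma$ and $\beta$ add over the connected pieces. A piece with $\beta=0$ is an unknot. A piece with $\beta=1$ is a $(2,2k)$-torus link with anti-parallel orientation, of signature $-1$. If some piece has $\beta\geq2$, we sum the inequalities. If none has, then $-\sigma(L)=\beta(D)\geq\frac3{14}(\beta(D)+6)$.
\end{proof}

Theorem \ref{T1} follows, since $\beta(D)\geq b_1(L)$.

\section{Positive braids}

In this section we bound $n_-(G)$ from above by reading a braid one letter at a time. We need Boole's identity \cite{Bo}: for finitely many $m_i\geq0$ and $y_i\in\R$, each of the two sets
$$\Bigl\{y:\sum_i\frac{m_i}{y-y_i}>1\Bigr\},\qquad\Bigl\{y:\sum_i\frac{m_i}{y-y_i}<-1\Bigr\}$$
has Lebesgue measure $\sum_im_i$.

Let $V$ be a Euclidean space and let $a_1,\ldots,a_c\in V$. Suppose each index $t$ is declared to be a {\it drift} or a {\it kick}. Take as variables a vector $u_0\in V$ and a real number $f_t$ for each drift $t$. Put $F_0=0$ and
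$$\begin{array}{lll}
u_t=u_{t-1}+f_ta_t,&F_t=F_{t-1}+f_t^2&\text{if $t$ is a drift,}\\[2pt]
u_t=u_{t-1},&F_t=F_{t-1}-\langle a_t,u_t\rangle^2&\text{if $t$ is a kick.}
\end{array}$$
Thus $F_t$ is a quadratic form in $u_0$ and the $f_i$ with $i\leq t$.

\begin{Lemma}\label{lyapunov}
We have $n_-(F_c)\leq\dim V+\frac14\sum_t|a_t|^2$.
\end{Lemma}

\begin{proof}
We may assume that for each $t$ the restriction $E_t$ of $F_t$ to $\{u_t=0\}$ is nondegenerate. To see this, multiply all the $a_i$ by $\lambda$. In the coordinates $f_i$, the matrix of $E_t$ is polynomial in $\lambda$ and is the identity at $\lambda=0$. So only finitely many $\lambda$ are excluded. We can let $\lambda\to1$ because $n_-$ is lower semicontinuous.

Let $\rho$ be the measure on $\R$ with density $\frac14\min(1,x^{-2})$. It gives mass $\frac12$ to each half-line, it is invariant under $x\mapsto1/x$, and its density is at most $\frac14$. Put
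$$\nu_t(x)=n_-\bigl(F_t+x|u_t|^2\bigr),\qquad\Psi_t=\int\nu_t\,d\rho .$$
Clearly $\Psi_0=\frac12\dim V$. We have $\nu_c(x)\geq n_-(F_c)$ for $x<0$ and $\nu_c(x)\geq n_-(F_c)-\dim V$ for $x>0$. Hence $\Psi_c\geq n_-(F_c)-\frac12\dim V$. It remains to show that
\begin{equation}\label{step}
\Psi_t-\Psi_{t-1}\leq\tfrac14|a_t|^2 .
\end{equation}

Write $u=u_{t-1}$ and $a=a_t$. The form $F_{t-1}$ is the orthogonal sum of $E_{t-1}$ and a form $\langle Hu,u\rangle$, where $H$ is a symmetric operator on $V$. Take an orthonormal eigenbasis of $H$, with eigenvalues $h_i$. Let $m_i$ be the squares of the coordinates of $a$ in this basis, so that $\sum m_i=|a|^2$. We disregard the finitely many points $x=0$ and $x=-h_i$.

\smallskip
\noindent Case 1. The index $t$ is a kick. Then $H+x$ is replaced by $H+x-aa^{T}$. So $\nu_t(x)-\nu_{t-1}(x)$ is $1$ if
$$\langle(H+x)^{-1}a,a\rangle=\sum_i\frac{m_i}{x+h_i}>1,$$
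and is $0$ otherwise. By Boole's identity the set of such $x$ has Lebesgue measure $|a|^2$. This gives (\ref{step}).

\smallskip
\noindent Case 2. The index $t$ is a drift. Then $\langle(H+x)u,u\rangle$ is replaced by
$$\langle Hu,u\rangle+f_t^2+x|u+f_ta|^2 .$$
Completing the square in $u$ gives a copy of the form of $H+x$ and a term $q(x)f_t^2$, where
$$q(x)=1+x|a|^2-x^2\sum_i\frac{m_i}{x+h_i}=1+\sum_{h_i\neq0}\frac{m_i}{x^{-1}+h_i^{-1}} .$$
So $\nu_t(x)-\nu_{t-1}(x)$ is $1$ if $q(x)<0$, and is $0$ otherwise. By Boole's identity the corresponding set of values of $x^{-1}$ has Lebesgue measure at most $|a|^2$. Since $\rho$ is invariant under inversion, (\ref{step}) follows.
\end{proof}

We are free to choose the Euclidean structure when we apply Lemma \ref{lyapunov}. The number $\pi$ comes from the following choice.

\begin{Lemma}\label{norm}
The space $V=\R^M/\R(1,\ldots,1)$ has a Euclidean norm in which each standard basis vector, and each linear form $u\mapsto u(j)-u(j+1)$, has squared norm at most $4/\pi$.
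\end{Lemma}

\begin{proof}
For $u\in\R^M$ put $\hat u(\theta)=\sum_ju(j)e^{ij\theta}$ and
$$\|u\|^2=\frac1{2\pi}\int_0^{2\pi}|1-e^{i\theta}|\,|\hat u(\theta)|^2\,d\theta .$$
The mean value of $|1-e^{i\theta}|$ is $4/\pi$, and this is the squared norm of a basis vector. By Fourier inversion and the Cauchy--Schwarz inequality,
$$|u(j)-u(j+1)|\leq\frac1{2\pi}\int_0^{2\pi}|1-e^{i\theta}|\,|\hat u(\theta)|\,d\theta\leq\sqrt{4/\pi}\;\|u\| .$$
Both bounds pass to the quotient norm on $V$.
\end{proof}

\begin{Theorem}\label{bennequin}
Let $D$ be a connected positive diagram of a link $L$, with $c$ crossings and $s$ Seifert circles. Then $-\sigma(L)\geq(1-\frac2\pi)c-s+1$.
\end{Theorem}

\begin{proof}
We may assume $c\geq1$. First let $D$ be the closure of a positive word $\tau_{i_1}\cdots\tau_{i_c}$ on $s$ strands. By Lemma \ref{double} we may assume $\eta(L)=0$. The regions are the columns $0,1,\ldots,s$. A letter $\tau_i$ gives a vertical edge in column $i$ and a horizontal edge between columns $i-1$ and $i+1$.

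Fix a color. It occupies the $M$ columns of one parity; take $V$ as in Lemma \ref{norm}. For a function $x$ on the faces of this color, let $u_t\in V$ be the class of the list of its values in these columns just after the $t$-th letter.

If column $i_t$ has the chosen color, declare $t$ a drift. Let $a_t$ be the basis vector of that column, and put $f_t=x_N-x_S$. Otherwise declare $t$ a kick, and let $a_t$ be the vector representing the linear form $x_E-x_W$. Then $G(x)=F_c$, so the part of $G$ of this color is a pullback of $F_c$ by a linear map. By Lemmas \ref{lyapunov} and \ref{norm}, it has at most $M-1+c/\pi$ negative eigenvalues.

The two values of $M$ add up to $s+1$. Hence $n_-(G)\leq s-1+2c/\pi$, and Lemma \ref{GL} gives
$$-\sigma(L)=\alpha(G)-2=c-n_-(G)\geq\left(1-\tfrac2\pi\right)c-s+1 .$$

Now let $D$ be any connected positive diagram. Suppose some face has two sides that lie on different Seifert circles and run in the same direction around the face. Join these sides by a flat band inside the face and perform the oriented band surgery. The new diagram is connected and positive, with the same crossings and one Seifert circle fewer. The signature changes by at most $1$, so $-\sigma+s$ does not increase. After finitely many surgeries no such face is left. By a theorem of P.~Vogel \cite{V}, a connected diagram with no such face is isotopic on ${\mathbb S}^2$ to a closed braid. The inequality for $D$ now follows from the first part.
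\end{proof}

Summing over the connected pieces of a diagram gives Theorem \ref{T2}. The closed braid diagram of a positive $n$-braid has $c\leq\beta+n-1$, which gives the first part of Corollary \ref{C3}. For the second part, Theorem \ref{T2} gives $-\sigma(\widehat{\gamma^k})\geq(1-\frac2\pi)kl-n+1$, and we divide by $k$.

\section{Almost positive and $m$-almost positive links}

\begin{proof}[Proof of Theorem \ref{T4}]
Smooth the negative crossings of $D$. We get a positive diagram $D_0$ of a link $L_0$, with $c_+(D)$ crossings and $s(D)$ Seifert circles. Each smoothing changes the signature by at most $1$ and lowers $\beta$ by at most $1$. Thus
$$-\sigma(L)\geq-\sigma(L_0)-m,\qquad\beta(D_0)\geq\beta(D)-m .$$
In (a) we have $\beta(D_0)\geq2$, so Theorem \ref{positive} gives
$$-\sigma(L)\geq\tfrac3{14}(\beta(D)-m+6)-m,$$
as required. Part (b) follows from Theorem \ref{T2}, because $\beta(D_0)\geq c_+(D)-s(D)+1$.
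\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $D$ be an almost positive diagram of $L$. If $\beta(D)\geq3$, then Theorem \ref{T4}(a) gives
$$-\sigma(L)\geq\frac{3\beta(D)+1}{14}>\frac3{14}\,b_1(L).$$
If $\beta(D)\leq2$, then $\frac3{14}b_1(L)<1$, while $-\sigma(L)\geq1$ by the theorem of Przytycki and Taniyama \cite[Corollary 1.7]{PT}.
\end{proof}

\section{Corollaries}

For a knot $K$, let $g(K)=b_1(K)/2$ be the genus and $g_4^{\rm top}(K)$ the topological four-genus. We have $2g_4^{\rm top}(K)\geq|\sigma(K)|$ by \cite{KT}. So Theorem \ref{T5} and Corollary \ref{C3} give the following.

\begin{Corollary}
\begin{enumerate}
\item[(a)] A nontrivial almost positive knot $K$ satisfies $g_4^{\rm top}(K)>\frac3{14}g(K)$.
\item[(b)] A knot $K$ that is the closure of a positive $n$-braid satisfies
$$g_4^{\rm top}(K)\geq\left(1-\tfrac2\pi\right)g(K)-\tfrac1\pi(n-1).$$
\end{enumerate}
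\end{Corollary}

Przytycki and Taniyama classified the $2$-almost positive knots of nonnegative signature. For general $m$ we can bound the genus of such knots. The bound that follows from (\ref{ito}) is $8m-3$.

\begin{Corollary}
Let $m\geq2$, and let $K$ be an $m$-almost positive knot with $\sigma(K)\geq0$, for example a topologically slice one. Then $g(K)\leq\frac{17}6m-3$.
\end{Corollary}

\begin{proof}
Let $D$ be an $m$-almost positive diagram of $K$, so that $2g(K)\leq\beta(D)$. If $\beta(D)\geq m+2$, then Theorem \ref{T4}(a) gives $3\beta(D)\leq17m-18$. Otherwise $3\beta(D)\leq3m+3\leq17m-18$, since $m\geq2$.
\end{proof}

\end{document}
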